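\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\e}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$L^p$ estimates for oscillating Dirichlet data]{A short proof of the $L^p$ estimates in homogenization of oscillating Dirichlet data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B27; Secondary 42B20}
\keywords{Homogenization, boundary layer, elliptic systems, Dirichlet problem, oscillatory integrals}

\begin{abstract}
Consider the elliptic system
$$
-\mathrm{div}(A(x)\nabla u_\e)=0 \ \text{ in } D,\qquad u_\e=g(x,x/\e)\ \text{ on }\partial D,
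$$
in a smooth uniformly convex domain of $\R^d$, with data periodic in the fast variable. We give a short proof of the theorem of Aleksanyan, Shahgholian and Sj\"olin on the convergence of $u_\e$ to the solution $u_0$ with averaged data. It yields, for $1\le p<\infty$,
$$
\|u_\e-u_0\|_{L^p(D)}\le C\begin{cases}\e^{1/(2p)}, & d=2,\\ \e^{1/p}, & d\ge3,\end{cases}
$$
so the logarithm in their three-dimensional estimate can be dropped. The oscillation is handled by one application of Green's identity on the whole boundary, with no cut-off functions. A brief argument shows that the rate is optimal for all $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction and main result}

This note concerns the behavior, as $\e\to0$, of the solution $u_\e\in H^1(D;\R^N)$ of
\begin{equation}\label{problem}
\cL u_\e=0\ \text{ in } D,\qquad u_\e(x)=g\Big(x,\frac x\e\Big)\ \text{ on }\Gamma=\partial D.
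\end{equation}
Here $D\subset\R^d$ is a bounded domain, $d\ge2$, and the operator does not depend on $\e$. With summation over repeated indices it is
$$
(\cL u)_i=-\partial_\alpha\big(A^{\alpha\beta}_{ij}(x)\,\partial_\beta u_j\big),\qquad 1\le\alpha,\beta\le d,\quad 1\le i,j\le N,
$$
where the coefficients are real and need not be symmetric.

\subsection{Assumptions} We work in the setting of \cite{ASS2}.
\begin{itemize}
\item[(i)] (Periodicity) $g(x,z)$ is $\Z^d$-periodic in $z$.
\item[(ii)] (Ellipticity) For some $c>0$, one has $A^{\alpha\beta}_{ij}(x)\eta^i_\alpha\eta^j_\beta\ge c|\eta|^2$ for all $x\in\overline D$ and $\eta\in\R^{d\times N}$.
\item[(iii)] (Convexity) $D$ is convex, and the principal curvatures of $\Gamma$ have a positive lower bound.
\item[(iv)] (Smoothness) $A$, $\Gamma$ and $g$ are smooth. Only a finite number of derivatives, depending on $d$, will be used.
\end{itemize}

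Put $\overline g(x)=\int_{\T^d}g(x,z)\,dz$, and let $u_0$ solve $\cL u_0=0$ in $D$ with $u_0=\overline g$ on $\Gamma$. After obtaining pointwise bounds in \cite{ASS1}, Aleksanyan, Shahgholian and Sj\"olin proved in \cite[Theorem 1.5]{ASS2} that for small $\e$ and $1\le p<\infty$,
\begin{equation}\label{ASS-rate}
\|u_\e-u_0\|_{L^p(D)}\le C_p\begin{cases}\e^{1/(2p)}, & d=2,\\ (\e|\ln\e|)^{1/p}, & d=3,\\ \e^{1/p}, & d\ge4.\end{cases}
\end{equation}
Two remarks place this result in context.

\begin{remark}
The proof in \cite{ASS2} expands $g$ in a Fourier series inside the Poisson integral. It then covers $\Gamma$ by graphs and distinguishes two cases according to the direction of the frequency. In the stationary case it removes a ball around the critical point, splits the rest into cones, and estimates six kinds of integrals. A boundary strip is treated separately. We keep the Fourier expansion, the Poisson integral and the final passage from $L^1$ to $L^p$. None of the decompositions will be needed.
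\end{remark}

\begin{remark}
The harder problem in which the coefficients also oscillate was studied by G\'erard-Varet and Masmoudi \cite{GM}, by Armstrong, Kuusi, Mourrat and Prange \cite{AKMP}, and by Shen and Zhuge \cite{SZ}. The last two papers reach the exponents in \eqref{ASS-rate} for $p\ge2$ up to an arbitrarily small loss, and so do not contain \eqref{ASS-rate}. Zhuge \cite{Z} treats domains of finite type. We know of no earlier simplification of the proof of \eqref{ASS-rate}, and of no earlier removal of its logarithm.
\end{remark}

Our main result contains \eqref{ASS-rate} and improves it when $d=3$.

\begin{theorem}[$L^p$-convergence]\label{Thm-Lp}
Assume (i)--(iv). There is a constant $C$ such that for all $0<\e\le1$ and $1\le p<\infty$,
$$
\|u_\e-u_0\|_{L^p(D)}\le C\begin{cases}\e^{1/(2p)}, & d=2,\\ \e^{1/p}, & d\ge3.\end{cases}
$$
\end{theorem}

The idea is to apply the Laplace--Beltrami operator of $\Gamma$ to the plane wave $e^{i\xi\cdot y}$. This multiplies the wave by a complex factor. Its real part is large away from the critical points of the phase, and at those points the mean curvature makes its imaginary part large. We can therefore divide by this factor on all of $\Gamma$. Adding $|x-y|^{-2}$ to the operator takes care of the singularity of the Poisson kernel at the same time.

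Integration by parts with an operator that reproduces the exponential, including regularized operators such as $1-\Delta$, is a classical device. So is measuring the nearly stationary set through the gradient of the phase or the Gauss map; see \cite{ABZ}, \cite{AKMP} and \cite{Z}. Our contribution is the choice of operator in \eqref{identity} below.

The next theorem shows that Theorem \ref{Thm-Lp} is sharp for $d\ge3$. It is due to \cite[Theorem 1.6]{ASS2} when $N=1$ and $g$ depends only on the fast variable. We give a short proof that needs neither restriction.

\begin{theorem}[Optimality]\label{Thm-Opt}
Assume (i)--(iv) and $g\not\equiv\overline g$. For each $1\le p<\infty$ there is $c_p>0$, depending also on $A$, $D$ and $g$, such that for all small $\e$,
$$
\|u_\e-u_0\|_{L^p(D)}\ge c_p\,\e^{1/p}.
$$
\end{theorem}

\subsection{Preliminaries and Notation}
We write $\delta(x)$ for the distance from $x$ to $\Gamma$. The symbols $n$, $\sigma$, $\nabla_\Gamma$ and $\Delta_\Gamma$ denote the outer unit normal, surface measure, covariant derivative and Laplace--Beltrami operator of $\Gamma$, and $H$ is the sum of its principal curvatures. The formal adjoint of $\cL$ is $\cL^*$, with coefficients $A^*$. Positive constants $c$, $C$ depend only on $A$, $D$ and $g$.

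Apart from the Lax--Milgram theorem, the only elliptic theory we use is the following textbook estimate. Let $z\in\overline D$ and $0<s\le\diam D$. Suppose that $v\in H^1(D\cap B(z,s))$ solves $\cL v=0$ or $\cL^*v=0$ and vanishes on $\Gamma\cap B(z,s)$, which may be empty. Then $v$ is $C^3$ near $z$, up to the boundary, and
\begin{equation}\label{reg}
|\nabla^kv(z)|\le Cs^{-k-d/2}\|v\|_{L^2(D\cap B(z,s))},\qquad 0\le k\le3.
\end{equation}
This is the interior and boundary $H^m$ regularity theorem (see \cite[Chapter 4]{McL}) with Caccioppoli's inequality and Sobolev embedding, rescaled to radius $s$.

The bounds in the next lemma are of a well-known kind (compare \cite{AL}, \cite{DM} and \cite[Lemma 2.1]{ASS1}). For completeness we derive them from \eqref{reg} by the usual duality argument. Set
$$
K(x,y)=\frac{\delta(x)}{|x-y|^d},\qquad x\in D,\ y\in\Gamma.
$$

\begin{lem}[Poisson kernel]\label{Lem-P}
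For each $x\in D$ there is a matrix function $P(x,\cdot)\in C^2(\Gamma)$ such that $u(x)=\int_\Gamma P(x,y)u(y)\,d\sigma(y)$ for every solution $u\in H^1(D)$ of $\cL u=0$, and
\begin{equation}\label{P-est}
|\nabla_\Gamma^kP(x,y)|\le C\,K(x,y)\,|x-y|^{-k},\qquad k=0,1,2,
\end{equation}
where the derivatives act on $y$.
\end{lem}

\begin{proof}
Fix $x$ and an index $j$, and let $B=B(x,\delta(x)/2)$. By \eqref{reg} and the Riesz representation theorem, there is $\phi\in L^2(D)$, vanishing outside $B$, such that $v_j(x)=\int\phi\cdot v$ for all solutions $v\in H^1(B)$ of $\cL v=0$. Let $w\in H^1_0(D)$ solve $\cL^*w=\phi$. It is $C^3$ near $\Gamma$, and Green's formula gives $u_j(x)=-\int_\Gamma(n\cdot A^*\nabla w)\cdot u\,d\sigma$. We take $-n\cdot A^*\nabla w$ as the $j$-th row of $P(x,\cdot)$.

Fix $y\in\Gamma$ and put $r=|x-y|$, so that $\delta(x)\le r\le\diam D$. The sets $U=D\cap B(x,r/2)$ and $V=D\cap B(y,r/2)$ are disjoint, and $B\subset U$. Let $v\in H^1_0(D)$ solve $\cL v=\mathbf 1_Vw$. Extended by zero, $v$ vanishes on the tangent plane at $y$, so Poincar\'e's inequality in a slab gives $\|v\|_{L^2(U\cup V)}\le2r\|\nabla v\|_{L^2(D)}$. Testing the equation with $v$, we get $\|\nabla v\|_{L^2(D)}\le Cr\|w\|_{L^2(V)}$, and hence $\|v\|_{L^2(U)}\le Cr^2\|w\|_{L^2(V)}$.

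Since $\cL v=0$ in $U$, we have $|v(x)|\le C\delta(x)r^{-1-d/2}\|v\|_{L^2(U)}$. Indeed, if $\delta(x)\ge r/4$, this follows from \eqref{reg} with $k=0$. Otherwise, integrate \eqref{reg} with $k=1$ and $s=r/4$ along the segment from $x$ to a nearest point of $\Gamma$. Therefore
$$
\|w\|_{L^2(V)}^2=\int_D\phi\cdot v=v_j(x)\le C\delta(x)r^{1-d/2}\|w\|_{L^2(V)}.
$$
As $\cL^*w=0$ in $V$, \eqref{reg} now gives $|\nabla^\ell w(y)|\le C\delta(x)r^{1-d-\ell}$ for $\ell\le3$, which implies \eqref{P-est}.
\end{proof}

We shall also use the elementary bounds
\begin{equation}\label{K-est}
K(x,y)\le|x-y|^{1-d},\qquad \int_\Gamma K(x,y)\,d\sigma(y)\le C\delta(x)\int_{\delta(x)}^\infty\frac{ds}{s^2}=C.
\end{equation}
The second holds because $\sigma(\Gamma\cap B(x,s))$ is at most $Cs^{d-1}$, and is zero for $s\le\delta(x)$.

\section{Proof of the $L^p$-convergence result}

\noindent\textbf{Proof of Theorem \ref{Thm-Lp}.} Let $\gamma=1/2$ if $d=2$, and $\gamma=1$ if $d\ge3$.

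\medskip
\noindent\textbf{Step 1. Reduction to one frequency.} Write
$$
g(y,z)-\overline g(y)=\sum_{m\in\Z^d\setminus\{0\}}a_m(y)e^{2\pi im\cdot z}.
$$
By (iv), $\sum_m\|a_m\|_{C^2(\Gamma)}<\infty$. So Lemma \ref{Lem-P} expresses $u_\e-u_0$ as a combination, with coefficients whose sum is bounded independently of $\e$, of functions
$$
I(x)=\int_\Gamma P(x,y)a(y)e^{i\xi\cdot y}\,d\sigma(y),\qquad \|a\|_{C^2(\Gamma)}\le1,\quad \lambda:=|\xi|\ge\frac1\e\ge1.
$$
We shall prove that
\begin{equation}\label{goal}
\|I\|_{L^\infty(D)}\le C,\qquad\|I\|_{L^1(D)}\le C\lambda^{-\gamma}.
\end{equation}
Summation then gives $\|u_\e-u_0\|_{L^\infty}\le C$ and $\|u_\e-u_0\|_{L^1}\le C\e^\gamma$, and the theorem follows from $\|f\|_{L^p}\le\|f\|_{L^\infty}^{1-1/p}\|f\|_{L^1}^{1/p}$.

\medskip
\noindent\textbf{Step 2. Green's identity on $\Gamma$.} Fix $x\in D$, and define the following functions of $y\in\Gamma$:
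$$
r=|x-y|,\qquad \tau=\xi-(\xi\cdot n)n,\qquad \rho=(\lambda+|\tau|^2)^{1/2}.
$$
We have $\nabla_\Gamma(\xi\cdot y)=\tau$. The classical formula $\Delta_\Gamma y=-Hn$ gives $\Delta_\Gamma(\xi\cdot y)=-H\,\xi\cdot n$. Thus
\begin{equation}\label{identity}
(r^{-2}-\Delta_\Gamma)e^{i\xi\cdot y}=q\,e^{i\xi\cdot y},\qquad q:=r^{-2}+|\tau|^2+iH\,\xi\cdot n.
\end{equation}
Since $\lambda\ge1$, the equality $\lambda^2=|\tau|^2+(\xi\cdot n)^2$ implies $\lambda\le|\tau|^2+|\xi\cdot n|$. Together with $H\ge c$, this gives
\begin{equation}\label{q-lower}
|q|\ge c\,(r^{-2}+\rho^2).
\end{equation}
In particular $q$ never vanishes. As $\Gamma$ is a closed manifold, Green's identity yields
\begin{equation}\label{parts}
I(x)=\int_\Gamma e^{i\xi\cdot y}\,(r^{-2}-\Delta_\Gamma)\Big(\frac{Pa}{q}\Big)\,d\sigma(y).
\end{equation}

Each derivative in \eqref{parts} costs at most a factor $M:=r^{-1}+\lambda/\rho$. To see this, note that $\tau$, $H\,\xi\cdot n$ and their first two derivatives are $O(\lambda)$, while $1+|\tau|\le2\rho$ and $r\le\diam D$. Hence, by \eqref{q-lower},
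\begin{align*}
|\nabla_\Gamma q|&\le C(r^{-3}+\lambda\rho)\le C|q|M,\\
|\nabla_\Gamma^2q|&\le C(r^{-4}+\lambda^2)\le C|q|M^2.
\end{align*}
For $k\le2$ it follows that $|\nabla_\Gamma^k(1/q)|\le CM^k/|q|$, and \eqref{P-est} gives $|\nabla^k_\Gamma(Pa)|\le CKM^k$. By the Leibniz rule, the integrand in \eqref{parts} is at most $CKM^2/|q|$ in modulus. Using \eqref{q-lower} once more, we obtain
\begin{equation}\label{pointwise}
|I(x)|\le C\int_\Gamma K(x,y)\Big(\frac1{1+r^2\rho^2}+\frac{\lambda^2}{\rho^4}\Big)\,d\sigma(y).
\end{equation}

\medskip
\noindent\textbf{Step 3. Integration of the pointwise bound.} The bracket in \eqref{pointwise} is at most $2$, because $\rho^2\ge\lambda$. So \eqref{K-est} gives the first half of \eqref{goal}.

For the second half, integrate \eqref{pointwise} over $x\in D$, using $K\le r^{1-d}$ and polar coordinates centered at $y$. Since $\rho$ does not depend on $x$,
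$$
\|I\|_{L^1(D)}\le C\int_\Gamma\int_0^{\diam D}\Big(\frac1{1+r^2\rho^2}+\frac{\lambda^2}{\rho^4}\Big)dr\,d\sigma
\le C\int_\Gamma\Big(\frac1\rho+\frac{\lambda^2}{\rho^4}\Big)d\sigma.
$$
By (iii), the Gauss map $n:\Gamma\to\mathbb S^{d-1}$ is a diffeomorphism. If $\theta\in[0,\pi/2]$ is the angle between $n$ and the line $\R\xi$, then $|\tau|=\lambda\sin\theta\ge\lambda\theta/2$. Passing to spherical coordinates for $n$, we find
\begin{equation}\label{angular}
\int_\Gamma\Big(\frac1\rho+\frac{\lambda^2}{\rho^4}\Big)d\sigma
\le C\int_0^{\pi/2}\Big(\frac1{\sqrt\lambda+\lambda\theta}+\frac1{(1+\lambda\theta^2)^2}\Big)\theta^{d-2}\,d\theta\le C\lambda^{-\gamma}.
\end{equation}
To check the last inequality for $d=2$, bound the first term by $\lambda^{-1/2}$ and use $\int_0^\infty(1+\lambda\theta^2)^{-2}d\theta=\frac\pi4\lambda^{-1/2}$. For $d\ge3$, use $\theta^{d-2}\le C\theta$, bound the first term by $(\lambda\theta)^{-1}$, and use $\int_0^\infty(1+\lambda\theta^2)^{-2}\theta\,d\theta=(2\lambda)^{-1}$. This establishes \eqref{goal}, and with it the theorem. \qed

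\begin{remark}
The first term in \eqref{pointwise} describes a boundary layer of variable thickness $1/\rho(y)$. The logarithm in \eqref{ASS-rate} arises when one removes a strip of constant width $\e$ instead.
\end{remark}

\section{Optimality: proof of Theorem \ref{Thm-Opt}}

Let $v=u_\e-u_0$, and let $f(y)=g(y,y/\e)-\overline g(y)$ be its trace on $\Gamma$. Expand the smooth function $|g(y,z)-\overline g(y)|^2$ in a Fourier series in $z$. To each non-zero mode apply Step 2 with $P$, $K$ and $r$ replaced by $1$, and then \eqref{angular}. This gives
$$
\int_\Gamma|f|^2\,d\sigma=\int_\Gamma\int_{\T^d}|g-\overline g|^2\,dz\,d\sigma+O(\e^\gamma).
$$
The main term is positive and $|f|\le C$. Hence, for small $\e$, the integral $\int_\Gamma|f|^{1+p/2}d\sigma$ has a positive lower bound independent of $\e$.

On the other hand, the energy estimate and interpolation on $\Gamma$ give
$$
\|v\|_{H^1(D)}\le C\|f\|_{H^{1/2}(\Gamma)}\le C\|f\|_{L^2(\Gamma)}^{1/2}\|f\|_{H^1(\Gamma)}^{1/2}\le C\e^{-1/2}.
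$$
Now apply the trace inequality $W^{1,1}(D)\to L^1(\Gamma)$ to $|v|^{1+p/2}$, followed by the Cauchy--Schwarz inequality:
$$
\int_\Gamma|f|^{1+p/2}\,d\sigma\le C_p\int_D|v|^{p/2}\big(|v|+|\nabla v|\big)\,dx\le C_p\,\e^{-1/2}\|v\|_{L^p(D)}^{p/2}.
$$
It follows that $\|v\|_{L^p(D)}\ge c_p\e^{1/p}$. \qed

\end{document}
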